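# A classification of the initial segments fixed by automorphisms of models of set theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Enayat, Kaufmann and McKenzie showed that the class $\mathcal C$ of largest initial segments pointwise fixed by automorphisms of models of MOST has theory MOST + $\Delta_0^{\mathcal P}$-Collection. They asked whether every countable model of this theory belongs to $\mathcal C$. We show that the answer is no, and we characterize the members of $\mathcal C$ in all cardinalities. For models of countable cofinality, the only obstruction is that one particular $\Pi_2$ formula defines the standard cut. A transitive set of uncountable cofinality belongs to $\mathcal C$ exactly when it expands to a model of GBC + "Ord is weakly compact".

## 1. Introduction

For an automorphism $j$ of $M\models\mathrm{MOST}$, let $I_{\rm fix}(j)$ consist of those $x$ such that $j$ fixes every member of $\mathrm{TC}(\{x\})^M$. Let $\mathcal C$ be the class of structures isomorphic to some $I_{\rm fix}(j)$, where $j$ is nontrivial and fixes all natural numbers of $M$. Put
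$$T=\mathrm{MOST}+\Delta_0^{\mathcal P}\text{-Collection}.$$

### Previous results

Enayat, Kaufmann and McKenzie [EKM] proved that the theory of $\mathcal C$ is $T$. They showed that a countable model of $T$ lies in $\mathcal C$ if it is transitive, recursively saturated, or a model of ZFC. Their Question 5.1 asks whether all countable models of $T$ lie in $\mathcal C$.

The best later result known to me is due to McKenzie and Enayat [ME, §5]: $\mathcal C$ contains every countable model of $T+\Sigma_1^{\mathcal P}$-Foundation. Their Question 5.11 asks whether every countable $\omega$-nonstandard model of $T$ has a topless powerset-preserving end extension satisfying $T$.

These results give sufficient conditions for countable structures. We give necessary and sufficient conditions for arbitrary structures, and answer both questions.

### Definitions

"Cardinal" means infinite cardinal. Put $\|x\|=\max(|\mathrm{TC}(x)|,\omega)$ and $H(\lambda)=\{x:\|x\|\le\lambda\}$. The *cofinality* of a model is the external cofinality of its ordinals.

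Write $I\sqsubseteq K$ if $K$ is a powerset-preserving end extension of $I$, that is, all $K$-elements and $K$-subsets of members of $I$ lie in $I$. As in [EKM], $I$ is an *$H$-cut* of $K$ if $I\models\mathrm{MOST}$, $I\sqsubseteq K$, $I\neq K$, and $K$ has no least ordinal outside $I$.

Let $Z$ be the following theory in the language $\{\in,\lhd\}$. It contains ZFC without Powerset, with Separation and Collection for the full language. It also says that $\lhd$ is a linear order in which every nonempty definable class has a least element.

For $e\le\omega$, let $\mathrm{Beth}(e,d)$ say that $d$ is a cardinal and $\beth_i(d)$ exists for every $i<e$. Here "$\beth_i(d)$ exists" means that there is a sequence of cardinals $d=d_0,\dots,d_i$ such that $\mathcal P(d_k)$ exists and has size $d_{k+1}$ for all $k<i$. Define
$$R(e):\quad\text{for every cardinal }\lambda,\ (H(\lambda),\in)\text{ has an end extension to a set model of }Z+\mathrm{Beth}(e,\lambda).$$
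Over MOST this is a $\Pi_2$ formula, and MOST proves $R(n)$ for each standard $n$. A model $I$ **has room** if $I\models R(e)$ for some $e\le\omega^I$ with externally infinitely many predecessors.

### New results

**Theorem A.** *A structure of countable cofinality, of any cardinality, belongs to $\mathcal C$ if and only if it satisfies $T$ and has room. Equivalently, a model of $T$ of countable cofinality lies outside $\mathcal C$ exactly when it is $\omega$-nonstandard and $R(n)$ holds only for its standard natural numbers.*

This contains the sufficient conditions quoted above, since neither recursive saturation nor $\Sigma_1^{\mathcal P}$-Foundation allows $R$ to define a proper cut. It also covers, for example, all models of $T+$"every $V_\alpha$ exists" of countable cofinality. The exceptional case does occur.

**Theorem B.** *There is a countable $\omega$-nonstandard $I\models T$ with no proper powerset-preserving end extension satisfying MOST. Hence [EKM, Question 5.1] and [ME, Question 5.11] both have negative answers.*

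For arbitrary cofinality we use an analogue of the arithmetical theory $\mathrm{WKL}_0^*$. Over $I\models\mathrm{MOST}$, a *tree* is a class $\tau$ of pairs $(\lambda,p)$ with $p\subseteq H(\lambda)$, such that every cardinal $\lambda$ occurs, and $(\lambda,p)\in\tau$ implies $(\mu,p\cap H(\mu))\in\tau$ for all cardinals $\mu<\lambda$. A *branch* is a class $G$ with $(\lambda,G\cap H(\lambda))\in\tau$ for all $\lambda$. A **Scott family** is a nonempty family $\mathcal X$ of subsets of $I$ such that:

- **(S1)** for all $\bar X$ from $\mathcal X$, $(I,\bar X)$ satisfies $\Delta_0^{\mathcal P}(\bar X)$-Separation and $\Delta_0^{\mathcal P}(\bar X)$-Collection;
- **(S2)** every class that is $\Delta_1^{\mathcal P}$-definable with parameters in such an $(I,\bar X)$ belongs to $\mathcal X$;
- **(S3)** every tree in $\mathcal X$ has a branch in $\mathcal X$.

**Theorem C.** *For any structure $I$, the following are equivalent.*

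1. *$I\in\mathcal C$.*
2. *$I$ is an $H$-cut of a model of MOST.*
3. *$I$ satisfies MOST, has room, and carries a Scott family.*
4. *For every linear order $L$, there are $N\models\mathrm{MOST}$ with $I$ as an $H$-cut and a group embedding $g\mapsto\hat g$ of $\mathrm{Aut}(L)$ into $\mathrm{Aut}(N)$ such that $I_{\rm fix}(\hat g)=I$ for every $g\ne\mathrm{id}$.*

**Theorem D.** *Let $I$ be a transitive model of $T$. If $I$ has countable cofinality, then $I\in\mathcal C$. Otherwise, $I\in\mathcal C$ if and only if $I$ expands to a model of GBC + "Ord is weakly compact". There is a transitive model of $T$ of size $\aleph_1$ outside $\mathcal C$.*

The last assertion shows that countable cofinality cannot be dropped from Theorem A.

**Sources of the methods.** Section 3 develops the Paris–Mills construction [PM], as adapted in [EKM]. The new ingredient is a transfinite family of mutually indiscernible sequences. Section 5 is in the tradition of the end extension arguments of [KM], [Ka] and [WP]. Theorem D uses the connection between strong cuts and weak compactness found in [En] and [Go]. The related problem of which ordinals of uncountable cofinality are standard parts was solved in [MSS].

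## 2. Preliminaries

The theory Mac consists of Extensionality, Empty Set, Pairing, Union, Infinity, Powerset, Transitive Containment, $\Delta_0$-Separation, Set Foundation and the well-ordering principle. MOST adds $\Sigma_1$-Separation and $\Delta_0$-Collection. We use the following facts from [Ma], which are also recalled in [EKM, §2] and [ME, §2].

- MOST is equivalent to Mac plus Axiom H: for every $u$, some transitive set includes all transitive sets of size at most $|u|$.
- MOST proves $\Delta_0^{\mathcal P}$-Separation, the Mostowski collapse lemma, and the existence of each $H(\lambda)$, which has size $2^\lambda$.
- Over MOST, $\Delta_0^{\mathcal P}$-Collection is equivalent to $\Pi_1$-Collection and to $\Sigma_1^{\mathcal P}$-Collection.
- In MOST, $\Sigma_1$ formulas and the graphs of $\|x\|$, $2^\lambda$ and $H(\lambda)$ are $\Delta_1^{\mathcal P}$. They are therefore absolute for $\Delta_0^{\mathcal P}$-elementary extensions between models of MOST.

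In MOST, satisfaction for set structures is $\Delta_1$ and the soundness theorem holds. The usual argument shows in MOST that $(H(\lambda),\in,\lhd)\models Z$ for every well-ordering $\lhd$ of $H(\lambda)$. The theory $Z$ has definable Skolem functions, which we treat as terms.

From [EKM] we use the following.

- If $j$ is as in the definition of $\mathcal C$, then $I_{\rm fix}(j)$ is an $H$-cut of the ambient model (Theorem 3.4).
- Every $H$-cut of a model of MOST satisfies $T$ (Lemma 3.3).
- For each standard $k\ge1$, MOST proves the Erdős–Rado theorem $\beth_{k-1}(\nu)^+\to(\nu^+)^k_\nu$ (§4).

Suppose $I\sqsubseteq K$, where $I\models\mathrm{MOST}$ and $K$ satisfies MOST or $Z$. Then $\Delta_0^{\mathcal P}$ formulas and the notion of cardinal are absolute, and
$$x\in I\iff\|x\|^K\in I.\tag{1}$$
For the nontrivial direction, code $\mathrm{TC}(\{x\})$ by a relation on a subset of $\|x\|$ and collapse that relation in $I$.

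If $I$ is an $H$-cut of $K$, call a cardinal of $K$ *large* if it lies outside $I$. We have *overspill*: a set of ordinals in $K$ that contains unboundedly many ordinals of $I$ contains one outside $I$. Otherwise its supremum would be the least ordinal outside $I$. In particular, if $K\models\mathrm{MOST}$, then
$$\text{for every large }\lambda\text{ and standard }k\text{ there is a large }\mu\text{ with }\beth_k(\mu)<\lambda.\tag{2}$$

**Lemma 2.1.** *Let $K\models Z$.*

*(a) Let $D$ be a nonempty external collection of cardinals of $K$ such that $2^\lambda$ exists and lies in $D$ for each $\lambda\in D$. Then $K_D=\bigcup_{\lambda\in D}H(\lambda)^K$ satisfies MOST, and $K_D\sqsubseteq K$.*

*(b) If $I$ is an $H$-cut of $K$ and $K\models\mathrm{Beth}(e,d)$, with $d\notin I$ and $e$ externally infinite, then $I$ is an $H$-cut of a model of MOST.*

*Proof.* For $\lambda\in D$, Replacement applied to codes shows that $H(\lambda)$ is a set of size $2^\lambda$. It is transitive, contains $\omega$, and is closed under subsets, pairs, unions, products and transitive closures. Also $H(\lambda)\in H(2^\lambda)$. These facts give Mac and Axiom H in $K_D$, and give $K_D\sqsubseteq K$. For (b), take $D=\{\beth_i(d):i\text{ standard}\}$. ∎

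## 3. Every $H$-cut belongs to $\mathcal C$

**Lemma 3.1.** *Let $M_0\prec M'\models\mathrm{MOST}$ and $W=H(\delta)\in M_0$. Let $P$ be a nonempty collection of $M'$-elements of $W$, closed under ordered pairs. Then*
$$M_0[P]=\{f(p): f\in M_0\text{ is a function on }W,\ p\in P\}$$
*includes $M_0\cup P$, is $\Delta_0^{\mathcal P}$-elementary in $M'$, and satisfies MOST. If $M'\models\mathrm{ZFC}$, then $M_0[P]\prec M'$.*

*Proof.* Constant functions and the identity give $M_0\cup P\subseteq M_0[P]$. Any finitely many elements can be written $f_1(p),\dots,f_k(p)$ with the same $p$. Choose $\lambda\in M_0$ with all $f_i\in H(\lambda)$, and put $E=H(2^\lambda)$.

Let $\varphi$ be $\Delta_0^{\mathcal P}$. Separation and choice in $M_0$ give $h:W\to E$ such that $\varphi(h(w),\bar f(w))$ holds whenever $\exists y\in E\,\varphi(y,\bar f(w))$. So if $\varphi(y,\bar f(p))$ has a witness in $E$, in the sense of $M'$, it has the witness $h(p)\in M_0[P]$.

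Since $E$ contains all elements and subsets of the $f_i(p)$, the Tarski–Vaught argument gives $\Delta_0^{\mathcal P}$-elementarity. Each axiom of Mac can be written $\forall\bar x\,\exists y\,\varphi$ with $\varphi\in\Delta_0^{\mathcal P}$, and for $\bar x=\bar f(p)$ it has a witness in $E$. So Mac holds. The set $H(\lambda)$ witnesses Axiom H for $f_1(p)$. Under ZFC, Collection provides $h$ for arbitrary $\varphi$ without the bound $E$. ∎

Say that $M$ is *countably generated over* $I$ if there are functions $f_0,f_1,\ldots\in M$ such that every element of $M$ is $f_m(a)$ for some $m$ and some $a\in I$.

**Lemma 3.2.** *If $I$ is an $H$-cut of $M\models\mathrm{MOST}$, then $I$ is an $H$-cut of a model of MOST that is countably generated over $I$.*

*Proof.* Fix a large $\delta$ and put $W=H(\delta)$. Choose countable $M_0\prec M_1\prec\cdots\prec M$ containing $\delta$ as follows: if $M_n[I]$ has a least ordinal outside $I$, put a smaller ordinal outside $I$ into $M_{n+1}$. Then $(\bigcup_nM_n)[I]=\bigcup_nM_n[I]$ has no least ordinal outside $I$. By Lemma 3.1 it is as required. ∎

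The next theorem strengthens [EKM, Theorem 4.1]. That result assumes that $M$ is countable and satisfies $T$, and it identifies $I_{\rm fix}(\hat g)$ only for fixed-point-free $g$.

**Theorem 3.3.** *Let $M\models\mathrm{MOST}$ be countably generated over its $H$-cut $I$, and let $L$ be a nonempty linear order. There are a cofinal $\Delta_0^{\mathcal P}$-elementary extension $N\models\mathrm{MOST}$ of $M$, having $I$ as an $H$-cut, and an embedding $g\mapsto\hat g$ of $\mathrm{Aut}(L)$ into $\mathrm{Aut}(N)$ such that:*

- *$I_{\rm fix}(\hat g)=I$ whenever $g\ne\mathrm{id}$;*
- *the fixed-point set of $\hat g$ is $M$ whenever $g$ has no fixed point.*

*If $M\models\mathrm{ZFC}$, then $M\prec N$.*

*Proof.* Let $f_0,f_1,\ldots$ generate $M$ over $I$.

**Step 1: blocks.** A *block* is an external sequence $(\lambda_n,X_n)_{n<\omega}$ from $M$ with the following properties. The $\lambda_n$ are strictly decreasing large cardinals, $\lambda_0=X_0\supseteq X_1\supseteq\cdots$, each $X_n$ has order type $\lambda_n$, and:

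> $(*)$ For every $S\in M$ and standard $k\ge1$ there is $n$ such that, for each $b\in H(\lambda_n)$, the truth value of $(b,x)\in S$ is the same for all $x\in[X_n]^k$.

Every large cardinal is the first term $\lambda_0$ of a block. To see this, enumerate the standard pairs $(m,k)$ with $k\ge1$. Given $(\lambda_n,X_n)$ and the $n$th pair, use (2) to choose a large $\lambda_{n+1}$ with $\beth_{k+1}(\lambda_{n+1})<\lambda_n$. In $M$, colour $x\in[X_n]^k$ by
$$\{(a,b)\in H(\lambda_{n+1})^2: a\in\operatorname{dom}f_m\text{ and }(b,x)\in f_m(a)\}.$$
There are at most $\beth_2(\lambda_{n+1})$ colours. Erdős–Rado gives a homogeneous $X_{n+1}\subseteq X_n$ of order type $\lambda_{n+1}$. Every $S$ is $f_m(a)$ for some $a\in I$, and $I\subseteq H(\lambda_{n+1})$, so $(*)$ holds.

Now choose blocks $(\lambda^i_n,X^i_n)_{n<\omega}$, for $i<\theta$, by external transfinite recursion. As long as some large cardinal lies below all cardinals used so far, start a new block with it. When the recursion stops, every large cardinal is at least some $\lambda^i_n$.

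**Step 2: mutual homogeneity.** For finite nonempty $F\subseteq\theta$ and standard $k\ge1$, put $\Pi_n=\prod_{i\in F}[X^i_n]^k$. We claim:

> $(**)$ For every $S\in M$ there is $n$ such that, for each $b\in H(\lambda_n^{\max F})$, the truth value of $(b,x)\in S$ is the same for all $x\in\Pi_n$.

We use induction on $|F|$. The case $|F|=1$ is $(*)$. Otherwise let $i=\min F$. The later blocks lie below every $\lambda^i_n$. Hence each relevant tuple $(b,(x_{i'})_{i'\neq i})$ belongs to every $H(\lambda_n^i)$.

Apply $(*)$ to block $i$, treating this tuple as the parameter. We get $n'$ such that replacing $x_i\in[X^i_{n'}]^k$ by one fixed member of $[X^i_{n'}]^k$ does not change the truth value. Apply the induction hypothesis to the resulting section of $S$, and take the larger of the two indices.

**Step 3: the model.** Let $L'\supseteq L$ be a dense linear order without endpoints. By compactness there is $M'\succ M$ with ordinals $c^i_l$, for $i<\theta$ and $l\in L'$, which are strictly increasing in $l$ and satisfy $c^i_l\in X^i_n$ for all $n$. Let $P$ be the closure of $\{c^i_l:i<\theta,\ l\in L\}$ under pairs, and put $N=M[P]$, using $W=H(\lambda^0_0)$.

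Lemma 3.1 gives $N\models\mathrm{MOST}$ and the elementarity assertions. The extension is cofinal because $f(p)\in\operatorname{ran}f$.

For $u\in[L']^k$, put $c_{F,u}=(\{c^i_l:l\in u\})_{i\in F}$. This lies in every $\Pi_n$. So by $(**)$, for $S\in M$, the truth value of $c_{F,u}\in S$ does not depend on $u\in[L']^k$.

The elements of $N$ are the values $f(c_{F,u})$ with $u\subseteq L$ and $f\in M$ a function on $\Pi_0$. Any two elements can be written with common $F$ and $u$. It follows that
$$\hat g(f(c_{F,u}))=f(c_{F,g[u]})$$
is a well-defined automorphism of $N$ fixing $M$ pointwise. The map $g\mapsto\hat g$ is a homomorphism, and it is injective since $\hat g(c^i_l)=c^i_{g(l)}$.

**Step 4: the fixed initial segment.** Let $z=f(c_{F,u})$. Apply $(**)$ to $\{(b,x):f(x)=b\}$. We obtain $n$ and a large $\mu$ such that, on $\Pi_n$, either $f$ is constant or $f$ takes no value in $H(\mu)$. Thus $z\in M$ or $\|z\|>\mu$. Together with (1) for $M$, this gives
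$$z\in N\setminus I\ \Longrightarrow\ \lambda^i_n\le\|z\|\text{ for some }i,n.\tag{3}$$
An element or subset $z$ of some $a\in I$ has $\|z\|\le\|a\|$. So (3) implies $I\sqsubseteq N$. It also implies that $N$ has no least ordinal outside $I$. Hence $I$ is an $H$-cut of $N$, and $I\subseteq I_{\rm fix}(\hat g)$ for all $g$.

Suppose $g(l)\ne l$ and $z\in N\setminus I$. Take $i,n$ as in (3), and let $\pi\in M$ be the increasing bijection from $X^i_n$ to $\lambda^i_n$. Then $\hat g$ moves the ordinal $\pi(c^i_l)<\|z\|$. But $I_{\rm fix}(\hat g)$ is an $H$-cut of $N$, so if it contained $z$ it would contain every ordinal below $\|z\|$. Therefore $I_{\rm fix}(\hat g)=I$.

**Step 5: the fixed points.** Suppose $g$ has no fixed point and $\hat g$ fixes $z=f(c_{F,u})$. The orbits of $g$ are strictly monotone, so some $v=g^m[u]$ is disjoint from $u$. We have $f(c_{F,u})=f(c_{F,v})$.

Any one point of $u$ can be moved in $L'$ without changing the order pattern of $u\cup v$, and hence without changing the value of $f$. By indiscernibility, any two increasing $k$-tuples differing in just one coordinate give the same value. Any two increasing $k$-tuples are connected by such changes, through their coordinatewise maximum. So $f(c_{F,w})=z$ for all $w\in[L']^k$.

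By $(**)$ for $2k$, there is then an $n$ such that $f(x)=f(y)$ whenever $x,y\in\Pi_n$ and $\max x_i<\min y_i$ for all $i\in F$. No $X^i_n$ has a largest element, so $f$ is constant on $\Pi_n$. Thus $z\in M$. ∎

Lemma 3.2 and Theorem 3.3 prove $2\Rightarrow4$ in Theorem C. Taking $L=\mathbb Z$ gives $4\Rightarrow1$, and $1\Rightarrow2$ is [EKM, Theorem 3.4].

## 4. Necessary conditions

**Lemma 4.1.** *Every $\omega$-standard model of $T$ has room. Every $H$-cut of a model of MOST has room.*

*Proof.* Let $I\models T$ be $\omega$-standard and let $\lambda$ be a cardinal of $I$. By external induction, $\beth_n(\lambda)$ exists for every $n$. By $\Sigma_1^{\mathcal P}$-Collection, these cardinals are bounded by some cardinal $\kappa$. Then $H(\kappa)$, with a well-ordering, witnesses the instance of $R(\omega)$ for $\lambda$.

Since $H$-cuts satisfy $T$, it remains to treat an $\omega$-nonstandard $H$-cut $I$ of $M\models\mathrm{MOST}$. Fix a large $d$. By $\Sigma_1$-Separation, $M$ contains the set of those $n\in\omega^M$ for which $H(d)$ has an end extension $A\models Z+\mathrm{Beth}(n,d)$. This set contains every standard $n$, as witnessed by $H(\beth_n(d))$. So it contains a nonstandard $e$.

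For each cardinal $\lambda\in I$, the corresponding $A$ end extends $H(\lambda)$ and satisfies $\mathrm{Beth}(e,\lambda)$. The existence of such a model is a $\Sigma_1$ statement about $H(\lambda)$, $\lambda$ and $e$. It therefore holds in $I$, and $I\models R(e)$. ∎

For $s\in M$, the *trace* $s\cap I$ is $\{a\in I:M\models a\in s\}$.

**Lemma 4.2.** *If $I$ is an $H$-cut of $M\models\mathrm{MOST}$, then the traces form a Scott family.*

*Proof.* Fix a large $\delta$. Replacing each predicate $s\cap I$ by "$\in s$" turns a $\Delta_0^{\mathcal P}(\bar X)$ formula into a $\Delta_0^{\mathcal P}$ formula over $M$ that agrees with it on $I$.

(S1) Separation follows from $I\sqsubseteq M$. Suppose $\forall x\in a\,\exists y\,\varphi$ holds in $I$. In $M$, every large $\mu\le\delta$ satisfies $\forall x\in a\,\exists y\in H(\mu)\,\varphi$. The least cardinal with this property therefore lies in $I$.

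(S2) Suppose $\exists y\,\varphi(x,y)$ defines $Y$ in $I$ and $\exists z\,\psi(x,z)$ defines its complement, with $\varphi,\psi$ in $\Delta_0^{\mathcal P}(\bar X)$. By (1), $Y$ is the trace of
$$\{x\in H(\delta):\exists y\in H(\delta)\,[\varphi(x,y)\wedge\forall z\in H(\|y\|)\,\neg\psi(x,z)]\}.$$

(S3) Suppose $s\cap I$ is a tree. Consider the set of cardinals $\lambda<\delta$ for which some $p\subseteq H(\lambda)$ satisfies $(\mu,p\cap H(\mu))\in s$ for all cardinals $\mu\le\lambda$. It contains every cardinal of $I$, and hence a large one. For the corresponding $p$, the trace $p\cap I$ is a branch. ∎

This proves $2\Rightarrow3$ in Theorem C.

## 5. Countable cofinality

Theorem A follows from Section 3, Lemma 4.1 and the next proposition.

**Proposition 5.1.** *If $I\models T$ has countable cofinality and has room, then $I$ is an $H$-cut of a model of MOST.*

*Proof.* Fix an externally infinite $e$ with $I\models R(e)$. Fix a cofinal sequence of cardinals $\kappa_n$, and put $h_n=H(\kappa_n)^I$.

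We consider standard sentences in the language of $Z$, with parameters from $I$ and new constants $c_0,c_1,\ldots$. Let $\sigma$ be such a sentence, and let $u\in I$ be a transitive set containing its parameters. A *$u$-model of $\sigma$* is a structure $A\in I$ such that, according to $I$:

- $A\models Z+\sigma$, and $A$ end extends $(u,\in)$;
- each $c_i$ occurring in $\sigma$ denotes an $A$-ordinal outside $u$.

For such sets $u\subseteq u'$, every $u'$-model is a $u$-model. Call $\sigma$ *possible* if it has a $u$-model for every such $u$. By $R(e)$, the sentence $\sigma_0=\mathrm{Beth}(e,c_0)$ is possible.

**Claim.** Let $\sigma$ be possible, let $t(y)$ be a Skolem term in the constants $c_i$ of $\sigma$, and let $h\in I$. For some $r\subseteq h\times h$ in $I$, the following sentence is possible:
$$\sigma^r:\quad\sigma\wedge\forall y,z\in h\,\bigl(z\in t(y)\leftrightarrow(y,z)\in r\bigr).$$

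Suppose not. Then for each $r\in\mathcal P(h\times h)$ there is a suitable $u$ for which $\sigma^r$ has no $u$-model. This is a $\Pi_1$ property of $r$ and $u$. By $\Pi_1$-Collection and monotonicity, one transitive $u$, containing $h$ and $\mathcal P(h\times h)$, works for all $r$. But a $u$-model $A$ of $\sigma$ is a $u$-model of $\sigma^r$ for $r=\{(y,z)\in h\times h:A\models z\in t(y)\}$. This proves the claim.

**Construction.** We build possible sentences $\sigma_0,\sigma_1,\ldots$ by adding conjuncts. Enumerate the pairs $(t,n)$, where $t(y)$ is a Skolem term in the constants $c_i$ with no parameters from $I$. Treat $(t,n)$ in three steps.

(i) Add conjuncts $c_i=c_0$ for any constants of $t$ that do not yet occur.

(ii) Apply the claim to $t$ and $h_n$. Call the resulting sentence $\sigma$.

(iii) Let $s$ be the term for the increasing enumeration of the set of ordinals of the form $t(y)$ with $y\in h_n$. Let $c$ be an unused constant, put $\mu=|h_n|^+$, and let
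$$U=\{\xi<\mu:\ \sigma\wedge\xi\in\operatorname{dom}s\wedge c<s(\xi)\text{ is possible}\}.$$
The class $U$ is definable in $I$, but we do not assume it is a set. If it has a least element $\xi_0$, add the conjunct $\xi_0\in\operatorname{dom}s\wedge c<s(\xi_0)$. Otherwise add nothing.

Let $\Sigma$ consist of the sentences $\rho$ such that, for some $m$ and suitable $u$, the constants of $\rho$ occur in $\sigma_m$, its parameters lie in $u$, and $\rho$ holds in all $u$-models of $\sigma_m$. Then $\Sigma$ is finitely satisfiable. It contains $Z$, every $\sigma_m$, and the $\Delta_0$-diagram of $I$. It also says that each $c_i$ is an ordinal different from each $a\in I$.

Let $K$ be the Skolem hull of $I\cup\{c_i:i<\omega\}$ in a model of $\Sigma$. Every element of $K$ is $t(a)$ for one of our terms $t$ and some $a\in I$.

**$I\sqsubseteq K$.** Suppose $t(a)$ is an element or a subset of $b\in I$. Choose $n$ with $a,b\in h_n$. Then $K\models t(a)\subseteq h_n$. By (ii), there is $r\in I$ with
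$$K\models t(a)=\{z\in h_n:(a,z)\in r\}.$$
An element of $I$ satisfies this $\Delta_0$ description, so $t(a)\in I$.

**There is no least new ordinal.** Suppose $\kappa=t(a)$ is the least ordinal of $K$ outside $I$, with $a\in h_n$. Consider $\sigma,s,c,\mu,U$ from the treatment of $(t,n)$. In $K$ we have $\kappa=s(\xi)$ for some $\xi<\mu$, and so $\xi\in I$.

We first show $\xi\in U$. Otherwise, for some $u$, the sentence $\sigma\wedge\xi\in\operatorname{dom}s\wedge c<s(\xi)$ has no $u$-model. Let $\alpha\in I$ be the least ordinal outside $u$. Every $(u\cup\{\alpha\})$-model of $\sigma$ satisfies
$$\xi\in\operatorname{dom}s\to s(\xi)\le\alpha,$$
since otherwise we could interpret $c$ as $\alpha$. So this sentence is in $\Sigma$, which gives $\kappa\le\alpha$, a contradiction.

By (1), $I=\{x:\|x\|<\kappa\}$ is definable in $K$. Hence $U$ is definable in $K$. By Separation in $K$ and $I\sqsubseteq K$, the class $U$ is a set of $I$. It therefore has a least element $\xi_0\le\xi$, and step (iii) added a conjunct. Thus $c<s(\xi_0)\le\kappa$ with $c\notin I$, contradicting the choice of $\kappa$.

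So $I$ is an $H$-cut of $K$. Apply Lemma 2.1(b) with $d=c_0$. ∎

## 6. The counterexample

*Proof of Theorem B.* Let $Z_n$ be the theory $Z+$"$\beth_n$ exists", where $\beth_n=\beth_n(\omega)$. These theories are recursively axiomatized, uniformly in $n$. Each is consistent, since it holds in $H(\beth_n)$ with a well-ordering. By Gödel's second incompleteness theorem, $Z_n+\neg\mathrm{Con}(Z_n)$ is consistent for every standard $n$.

By compactness, there is a countable $K\models Z$ with a nonstandard natural number $m$ such that
$$K\models\text{“}\beth_m\text{ exists”}\wedge\neg\mathrm{Con}(Z_m).$$
Put
$$J=\{i<m:m-i\text{ is nonstandard}\},\qquad I=\bigcup_{i\in J}H(\beth_i)^K.$$
The collection $J$ contains $0$ and is closed under successor. By Lemma 2.1(a), $I\models\mathrm{MOST}$ and $I\sqsubseteq K$.

To verify Collection, suppose $I\models\forall x\in a\,\exists y\,\varphi$ with $\varphi\in\Delta_0^{\mathcal P}$. In $K$, the set
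$$\{i<m:\forall x\in a\,\exists y\in H(\beth_i)\,\varphi\}$$
contains $m-k$ for every standard $k\ge1$. Its least element $i$ therefore lies in $J$, and $H(\beth_i)\in I$ bounds the witnesses. Thus $I\models T$.

Now suppose $I\sqsubseteq M\models\mathrm{MOST}$ and $M\ne I$. The models $K$, $I$ and $M$ have the same natural numbers and the same arithmetic. By (1), $M$ has a cardinal $d\notin I$. In $M$, let
$$E=\{i<m:\beth_i\text{ exists and }\beth_i\le d\}.$$
This is a set, because it is definable over $H(d)$. It includes $J$, because the relevant sequences and power sets lie in $I$ and are preserved in $M$.

Since $E$ is finite in the sense of $M$, it has a maximum. Since $J$ has no maximum, $\max E=m-k$ for some standard $k$. Applying Powerset $k$ more times, we see that $\beth_m$ exists in $M$. Then $H(\beth_m)$, with a well-ordering, is a set model of $Z_m$ in $M$. Hence $M\models\mathrm{Con}(Z_m)$. This is impossible, because $M$ and $K$ have the same arithmetic. ∎

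A countable recursively saturated model of $\mathrm{Th}(I)$ does belong to $\mathcal C$. So membership in $\mathcal C$ is not preserved by elementary equivalence, even among countable structures.

## 7. Arbitrary cofinality

"Ord is weakly compact" says that every class tree of height Ord with set-sized levels has a cofinal branch. Over GBC this is equivalent to (S3). In one direction, the trees of (S3) are such class trees. In the other, given such a class tree, apply (S3) to the pairs $(\lambda,p)$ in which $p$ is the set of predecessors in $H(\lambda)$ of some node on a level above all nodes in $H(\lambda)$.

The next lemma is the familiar iteration of a definable type (compare [Ka], [En]). We include a proof to show that it needs no countability assumption.

**Lemma 7.1.** *If $(I,\mathcal X)\models\mathrm{GBC}+\text{(S3)}$, then $I$ is an $H$-cut of an elementary extension of $I$.*

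*Proof.* Let $S$ be a class and let $X$ be an unbounded class of ordinals. Write $S_x=\{a:(a,x)\in S\}$. By Replacement, the pairs $(\lambda,p)$ such that $S_x\cap H(\lambda)=p$ for unboundedly many $x\in X$ form a tree. Let $G$ be a branch. Recursively choose increasing $y_\alpha\in X$ such that $S_{y_\alpha}$ agrees with $G$ on $H(\aleph_\alpha)$. Then $Y=\{y_\alpha:\alpha\in\mathrm{Ord}\}$ is unbounded, and for each $a$ the truth value of $(a,x)\in S$ is constant on a tail of $Y$.

Repeat this $\omega$ times, with bookkeeping. We obtain an expansion $I^+$ of $I$ by countably many classes, including a global well-ordering and unbounded classes $Y_0\supseteq Y_1\supseteq\cdots$, with the following property. For each formula $\varphi(\bar v,x)$ of $I^+$ there is $n$ such that, for all $\bar a$, the truth value of $\varphi(\bar a,x)$ is constant on a tail of $Y_n$.

Write $Qx\,\varphi$ for the formula "$\varphi$ holds on a tail of $Y_n$", for any sufficiently large $n$. The quantifier $Q$ commutes with Boolean connectives. By Replacement it also commutes with $\forall z\in h$, when $h$ does not depend on $x$.

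The sentences $\varphi(\bar a,c_n,\dots,c_0)$ such that $I^+\models Qx_n\cdots Qx_0\,\varphi(\bar a,x_n,\dots,x_0)$ form a complete, finitely satisfiable theory. Let $K$ be the Skolem hull of $I\cup\{c_n:n<\omega\}$ in a model of it. Then $I\prec K$, and each $c_n$ is an ordinal above $I$.

Suppose $t(\bar a,\bar c)\subseteq h\in I$. Commuting $Q$ with $\forall z\in h$ shows that $t(\bar a,\bar c)$ equals $\{z\in h:Q\bar x\;z\in t(\bar a,\bar x)\}$, which is in $I$. Since elements of a transitive set are subsets of it, $I\sqsubseteq K$.

Finally, suppose $t(\bar a,c_n,\dots,c_0)$ is an ordinal outside $I$. Then $I^+\models\forall y\in\mathrm{Ord}\;Qx_n\cdots Qx_0\,(y<t)$. Hence $c_{n+1}<t(\bar a,c_n,\dots,c_0)$, so there is no least new ordinal. ∎

*Proof of $3\Rightarrow2$ in Theorem C.* Let $\mathcal X$ be a Scott family, and let $I\models R(e)$ with $e$ externally infinite. Fix $X\in\mathcal X$. Working in $I$, put $(\lambda,p)\in\tau$ if there are a set model $A\models Z$ end extending $H(\lambda)$ and elements $d,x\in A$ such that:

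- $A\models\mathrm{Beth}(e,d)\wedge\lambda\le d$;
- $\{a\in H(\lambda):A\models a\in x\}=X\cap H(\lambda)$;
- $p=\{(\varphi,a):a\in H(\lambda),\ A\models\varphi(a,d,x)\}$, where formulas are coded by natural numbers.

The class $\tau$ is closed under restriction. Every $\lambda$ occurs: apply $R(e)$ to $d=2^\lambda$ and take $x=X\cap H(\lambda)$. The definition is $\Sigma_1$ in $e,\lambda,p,H(\lambda)$ and $X\cap H(\lambda)$, so it is $\Delta_1^{\mathcal P}(X)$. Hence $\tau\in\mathcal X$, and $\tau$ has a branch $G\in\mathcal X$.

Consider a standard sentence with constants $d,x$ and parameters from $I$. All structures witnessing $(\lambda,G\cap H(\lambda))\in\tau$, with the parameters in $H(\lambda)$, agree on this sentence. The sentences they make true form a complete, finitely satisfiable theory. It includes $Z$ and the $\Delta_0$-diagram of $I$. Let $K_X$ be the Skolem hull of $I\cup\{d,x\}$ in a model of this theory. Then $d\notin I$, $K_X\models\mathrm{Beth}(e,d)$, and $x\cap I=X$.

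We have $I\sqsubseteq K_X$. Indeed, suppose $t(a,d,x)\subseteq h\in I$. Take $\lambda$ with $a,h\in H(\lambda)$ and a witnessing structure $A$. In $A$, the term equals some $b\subseteq h$ from $I$. Since $b\in H(\lambda)$, the same equation holds in $K_X$.

Moreover, the trace on $I$ of any class definable with parameters in $K_X$ has the form $\{b:(\varphi,(a,b))\in G\}$. It therefore belongs to $\mathcal X$ by (S2).

If $I$ is an $H$-cut of some $K_X$, Lemma 2.1(b) finishes the proof. Otherwise each $K_X$ has a least ordinal outside $I$, and so defines $I$ by (1). Then every class definable in $(I,X)$ is definable in $K_X$, and hence lies in $\mathcal X$.

By (S2), finitely many classes can be coded by one. So $\mathcal X$ is closed under first-order definability. Now (S1) gives Separation and Replacement for classes, and the trace of $\lhd$ gives global choice. Thus $(I,\mathcal X)\models\mathrm{GBC}$, and Lemma 7.1 applies. ∎

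*Proof of Theorem D.* The case of countable cofinality follows from Theorem A and Lemma 4.1. If $I$ has an expansion to GBC + "Ord is weakly compact", then $I\in\mathcal C$ by Lemma 7.1 and Theorem C.

Conversely, let $I$ be a transitive $H$-cut of $M\models\mathrm{MOST}$, of uncountable cofinality. Let $\mathcal X$ be the Scott family of traces, and fix a large $\delta$. The trace of a well-ordering of $H(\delta)$ gives global choice. By (S1)–(S3), it remains only to show that $\mathcal X$ is closed under projection.

Given $s\in M$, define $f$ on $H(\delta)$ in $M$ as follows. Let $f(a)$ be the least $\|b\|$ with $b\in H(\delta)$ and $(a,b)\in s$, and let $f(a)=\delta$ if there is no such $b$.

The collection $\{f(a):a\in I\}$ is externally well-ordered. Indeed, any countably many members of $I$ lie in a single $h\in I$. The order type of $f[h]$ in $M$ is below $|h|^+$, so it belongs to $I$ and is a true ordinal.

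Let $\gamma$ be the least value $f(a)$ outside $I$ with $a\in I$, or $\delta$ if there is none. For $a\in I$,
$$\exists b\in I\ (a,b)\in s\iff f(a)\in I\iff f(a)<\gamma.$$
So the projection of $s\cap I$ is a trace, as required.

For the last assertion, note that the axioms of $T$ have bounded Lévy complexity. By reflection there is a least $\beta$ of cofinality $\omega_1$ with $V_\beta\models T$. This $V_\beta$ does not satisfy ZFC, since otherwise reflection inside it would give a smaller such ordinal. Take an elementary submodel of $V_\beta$ of size $\aleph_1$ that includes a cofinal subset of $\beta$, and let $I$ be its transitive collapse. Then $I\models T$ has cofinality $\omega_1$ and does not satisfy ZFC. It has no expansion to GBC, so $I\notin\mathcal C$. ∎

## References

- **[EKM]** A. Enayat, M. Kaufmann, Z. McKenzie, *Largest initial segments pointwise fixed by automorphisms of models of set theory*, Arch. Math. Logic 57 (2018). Numbering follows arXiv:1606.04002.
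- **[En]** A. Enayat, *Automorphisms, Mahlo cardinals, and NFU*, in Nonstandard Models of Arithmetic and Set Theory, Contemp. Math. 361, AMS, 2004.
- **[Go]** P. K. Gorbow, *Rank-initial embeddings of non-standard models of set theory*, Arch. Math. Logic 59 (2020); arXiv:2106.08724.
- **[Ka]** M. Kaufmann, *Blunt and topless end extensions of models of set theory*, J. Symbolic Logic 48 (1983), 1053–1073.
- **[KM]** H. J. Keisler, M. Morley, *Elementary extensions of models of set theory*, Israel J. Math. 6 (1968).
- **[Ma]** A. R. D. Mathias, *The strength of Mac Lane set theory*, Ann. Pure Appl. Logic 110 (2001), 107–234.
- **[ME]** Z. McKenzie, A. Enayat, *End extending models of set theory via power admissible covers*, Ann. Pure Appl. Logic 173 (2022). Numbering follows arXiv:2108.02677.
- **[MSS]** M. Magidor, S. Shelah, J. Stavi, *On the standard part of nonstandard models of set theory*, J. Symbolic Logic 48 (1983), 33–38.
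- **[PM]** J. Paris, G. Mills, *Closure properties of countable non-standard integers*, Fund. Math. 103 (1979).
- **[WP]** A. Wilkie, J. Paris, *On the existence of end extensions of models of bounded induction*, in Logic, Methodology and Philosophy of Science VIII, North-Holland, 1989.
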